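\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dg}{^\circ}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf The smallest monostable, homogeneous convex polytope has 9 facets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We prove that a homogeneous convex polytope that can rest on only one of its facets (a monostable polytope) has at least $9$ facets, whatever its dimension, and that this bound is attained in dimensions $5$ and $6$. We also determine the least number of facets in dimensions $8$ and $9$. In three dimensions, where the smallest known example has $14$ faces, the only previous lower bound was $5$, from Conway's theorem on tetrahedra.

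The facets of a monostable polytope form a rooted tree whose edges are quadratic inequalities. We replace the equations for the center of mass by two inequalities derived from mean chord lengths, and use explicit certificates to show that these are incompatible with every tree on at most $8$ vertices. The proof of this bound can be checked with a pocket calculator.

\section{Introduction}

A homogeneous convex polytope is \emph{monostable} if it can stand on a horizontal hyperplane on just one facet. Conway and Guy \cite{CG} gave a monostable polyhedron with $19$ faces, and Shephard \cite[Problem XVI]{Shephard} asked for the least possible number of faces; see also \cite{Langi}. The example was improved to $18$ faces by Bezdek \cite{Bezdek} and to $14$ by Reshetov \cite{Reshetov}, and the problem is still open \cite{AD}. In the other direction, Conway showed that no homogeneous tetrahedron is monostable (see \cite{Dawson}). The resulting bound of $5$ faces and $5$ vertices is the only one recorded in \cite{DK}, and we know of no later improvement.

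In higher dimensions, work on this question has concentrated on simplices. Dawson \cite{Dawson} found a monostable simplex in dimension $10$; it has $11$ facets. There is none in dimension at most $8$ \cite{DF}, and the theorem of Papp, Reg\H{o}s, Domokos and Boz\'oki on polytopes with point masses \cite{PRDB} excludes dimension $9$ as well. Our main result determines the least number of facets over all dimensions.

\begin{theorem}\label{thm:main}
Every homogeneous monostable convex polytope has at least $9$ facets, and there is one with exactly $9$ facets.
\end{theorem}

In particular, a homogeneous monostable polyhedron in $\R^3$ has $F\ge9$ faces, and hence $V\ge7$ vertices, as $F\le 2V-4$. Let $F(d)$ denote the least number of facets of a homogeneous monostable $d$-polytope.

\begin{theorem}\label{thm:dim}
We have $F(5)=F(6)=9$, $F(8)=10$ and $F(9)=11$, while $F(7)\in\{9,10\}$.
\end{theorem}

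Dawson's construction gives $F(d)=d+1$ for $d\ge10$. Thus the $d$-dimensional form of Shephard's problem is settled for every $d\ge3$ other than $3$, $4$ and $7$. We do not determine $F(3)$; we narrow its range from $5\le F(3)\le14$ to $9\le F(3)\le14$.

The strategy comes from the proof by Boz\'oki, Domokos, Papp and Reg\H{o}s \cite{BDPR} that a homogeneous polyhedron with a single \emph{unstable} equilibrium has at least $7$ vertices. They encode the missing equilibria as quadratic inequalities along a rooted tree, weaken the center-of-mass equations to a condition in which no volumes appear, and certify that the resulting systems are inconsistent. Their weakened condition is obtained by decomposing the polyhedron into tetrahedra, and it concerns vertices. Polarity does not carry it over to facets, because the polar of a polytope with centroid at the origin need not have its centroid there. The main new ingredient here is a substitute for facets, Theorem \ref{thm:chord}. The second is Lemma \ref{lem:branch}, which bounds all trees of a given size at once and so takes the place of a computer enumeration.

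\subsection{Stable facets of convex polytopes}

Throughout, $P\subset\R^d$ is a convex $d$-polytope with $n$ facets and with centroid at the origin. We write
\[
P=\{x\in\R^d : p_i\cdot x\le1,\ i=0,\dots,n-1\}
\]
and call $p_0,\dots,p_{n-1}$ the \emph{poles} of the facets.

\begin{definition}
A facet of $P$ is \emph{stable} if its relative interior contains the orthogonal projection of the centroid onto its hyperplane. The polytope is \emph{monostable} if exactly one facet is stable.
\end{definition}

A facet whose hyperplane is nearest to the centroid is always stable. The definition allows the projection to fall on the relative boundary of a facet that is not stable. This will not happen in our examples, so Theorems \ref{thm:main} and \ref{thm:dim} also hold if such degenerate equilibria are forbidden.

We write $s^\pm=\max\{\pm s,0\}$, and $\angle(p,q)\in[0,\pi]$ for the angle between two vectors. Angles are often given in degrees, but in exponents and derivatives they are measured in radians.

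\section{From monostability to systems of inequalities}

\subsection{The shadowing tree}

The following relation was introduced for vertices in \cite{BDKR}. For the poles of a simplex it is Dawson's tipping condition \cite{Dawson}; the general correspondence between equilibria under polarity is in \cite{DKLRV}.

\begin{definition}
A pole $p$ \emph{shadows} another pole $q$ if
\begin{equation}\label{eq:shadow}
(q-p)\cdot q\le0 .
\end{equation}
\end{definition}

Equivalently, $q$ lies in the ball with diameter $[0,p]$. Thus \eqref{eq:shadow} implies $\angle(p,q)<90\dg$ and
\begin{equation}\label{eq:ball}
|q|\le|p|\cos\angle(p,q),\qquad (q\cdot v)^-\le\tfrac12\bigl(|p||v|-p\cdot v\bigr)\quad\text{for all }v\in\R^d .
\end{equation}

The projection of the origin onto the $i$th facet hyperplane is $p_i/|p_i|^2$. Hence that facet is stable if and only if no pole shadows $p_i$. Moreover, \eqref{eq:shadow} gives $0<|p-q|^2\le|p|^2-|q|^2$, so shadowing has no cycles. If $P$ is monostable, we may therefore proceed as in \cite{BDPR}: for each facet that is not stable, we choose one shadowing pole as the \emph{parent} of its pole. The result is a \emph{shadowing tree} on the poles, rooted at the pole of the stable facet. The \emph{branch} of a pole consists of that pole and all its descendants.

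\subsection{Chord decompositions}

To express that the origin is the centroid, we cut $P$ into parallel chords. For $v\ne0$ define
\[
N(v)=\sum_{i}(p_i\cdot v)^- ,
\]
which is positive because $P$ is bounded. The next theorem does not assume monostability.

\begin{theorem}\label{thm:chord}
For every pole $p$ and every $v\neq0$,
\begin{equation}\label{eq:one}
p\cdot v\le N(v).
\end{equation}
If the poles $e,a$ and the vectors $v,w$ satisfy $e\cdot v>0$, $a\cdot v>0$, $e\cdot w=0$ and $a\cdot w>0$, then
\begin{equation}\label{eq:two}
\frac{3\,a\cdot v}{N(v)}+\frac{2\,a\cdot w}{3N(w)}\le1+\frac{2\,a\cdot v}{e\cdot v}.
\end{equation}
\end{theorem}

Let $X$ be uniformly distributed in $P$, and put $f_i=1-p_i\cdot X$. These random variables are nonnegative and have mean $1$. The next lemma is an instance of Ball's form \cite{Ball} of Busemann's convexity theorem; we include the classical argument.

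\begin{lemma}\label{lem:harmonic}
For $y\in\R^n_+\setminus\{0\}$, let $I(y)=\E\min\{f_i/y_i : y_i>0\}$. Then $1/I(y)\le\sum_i y_i$.
\end{lemma}

\begin{proof}
Equality holds when $y$ has a single nonzero coordinate, so it suffices to prove that $1/I$ is subadditive. The function $\Phi(y)=\Pr(f_i\ge y_i\text{ for all }i)$ is continuous and compactly supported on $\R^n_+$, and it is log-concave by the Brunn--Minkowski inequality. Also, $I(y)=\int_0^\infty\Phi(ry)\,dr$.

Put $A=I(y)$ and $B=I(z)$. For $0<\tau<1$, define $r=r(\tau)$ and $s=s(\tau)$ by
\[
\int_0^r\Phi(\xi y)\,d\xi=\tau A,\qquad\int_0^s\Phi(\xi z)\,d\xi=\tau B.
\]
With $g=\Phi(ry)$ and $h=\Phi(sz)$, we have $r'=A/g$ and $s'=B/h$. Let $u=rs/(r+s)$ and $\lambda=s/(r+s)$. Then $u(y+z)=\lambda ry+(1-\lambda)sz$ and $u'=\lambda^2r'+(1-\lambda)^2s'$. Log-concavity and the inequalities between the weighted arithmetic, geometric and harmonic means give
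\begin{align*}
\Phi\bigl(u(y+z)\bigr)\,u'&\ge g^\lambda h^{1-\lambda}\Bigl(\lambda\frac{\lambda A}{g}+(1-\lambda)\frac{(1-\lambda)B}{h}\Bigr)\\
&\ge(\lambda A)^\lambda\bigl((1-\lambda)B\bigr)^{1-\lambda}\ge\Bigl(\frac1A+\frac1B\Bigr)^{-1}.
\end{align*}
Integrating over $\tau$ yields $1/I(y+z)\le1/A+1/B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chord}]
Let
\[
D_v=\max\{s : X+sv\in P\}=\min\{f_i/(p_i\cdot v) : p_i\cdot v>0\},\qquad\rho(v)=\E D_v .
\]
(This $\rho$ is the radial function of the first radial mean body of Gardner and Zhang \cite{GZ}.) On each chord parallel to $v$, the variables $D_v$ and $D_{-v}$ have the same mean. Hence, by Lemma \ref{lem:harmonic},
\begin{equation}\label{eq:rho}
\rho(v)=\rho(-v)\ge1/N(v).
\end{equation}
If $p\cdot v>0$, then $D_v\le(1-p\cdot X)/(p\cdot v)$, so $\rho(v)\le1/(p\cdot v)$. This proves \eqref{eq:one}.

For \eqref{eq:two}, let $[Y-Lw,\,Y+Lw]$ be the chord through $X$ parallel to $w$, with $L\ge0$. Then $X=Y+\xi Lw$, where $\xi$ is uniform on $[-1,1]$ and independent of $(Y,L)$. We have $\E Y=0$ and $\E L=\rho(w)$. The events $\xi\le\frac13$ and $\xi>\frac13$ have probabilities $\frac23$ and $\frac13$, and the conditional means of $X$ on them are $-\frac13\rho(w)w$ and $\frac23\rho(w)w$. Bound $D_v$ using the pole $e$ on the first event and the pole $a$ on the second. As $e\cdot w=0$, we get
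\[
\rho(v)\le\frac23\cdot\frac1{e\cdot v}+\frac13\cdot\frac{1-\frac23\rho(w)\,a\cdot w}{a\cdot v}.
\]
Multiply by $3\,a\cdot v$ and apply \eqref{eq:rho} to both $v$ and $w$.
\end{proof}

It remains to show that no shadowing tree with at most $8$ vertices satisfies both \eqref{eq:one} and \eqref{eq:two}. For this we need upper bounds on $N$.

\section{Certificates for the branches of a shadowing tree}

We begin with paths. As in \cite{BDPR}, the certificates come from nonnegative multiples of the quadratic inequalities \eqref{eq:shadow}. Here they can be checked one edge at a time.

\begin{table}[ht]
\caption{The constants in Lemmas \ref{lem:path} and \ref{lem:branch}. The last row is rounded upwards.}
\label{tbl:constants}
\centering
\begin{tabular}{ccccccc}
\toprule
$k$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
$A_k$ & 0 & 0.5 & 1.1274 & 1.813 & 2.54 & 3.31\\
$C_k$ & 1 & 1.5 & 1.88 & 2.22 & 2.55 & 2.85\\
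$\eta_k\gamma^{4-k}$ & 1.22 & 1.72 & 1.896 & 1.893 & 1.78 & 1.61\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:path}
Let $k\le6$, and let $q_1,\dots,q_k$ satisfy $(q_{i+1}-q_i)\cdot q_{i+1}\le0$ for $i<k$. With $A_k$ and $C_k$ from Table \ref{tbl:constants}, every unit vector $u$ satisfies
\[
(q_1+\dots+q_k)\cdot u\le A_k|q_1|+C_k\,q_1\cdot u .
\]
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, and $k=2$ follows from \eqref{eq:ball}. For $k\ge3$, put $A=A_{k-1}$, $C=C_{k-1}$ and $B=C_k-1$; in each case $2B>C$. By induction, it suffices to show that $A|q_2|+|Cq_2-Bq_1|\le A_k|q_1|$. We have
\[
|Cq_2-Bq_1|^2+C(2B-C)|q_2|^2=B^2|q_1|^2+2BC\,(q_2-q_1)\cdot q_2\le B^2|q_1|^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
A|q_2|+|Cq_2-Bq_1|\le B\sqrt{1+\frac{A^2}{C(2B-C)}}\;|q_1| .
\]
For $k=3,4,5,6$, the coefficient of $|q_1|$ is less than $1.1274$, $1.8126$, $2.5387$ and $3.3095$, respectively.
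\end{proof}

From now on, fix
\[
t=0.9,\qquad\Lambda(x)=\exp(tx)\cos x,\qquad\gamma=1.4375,\qquad c_m=0.953\,\gamma^{m-5}.
\]
On $(-90\dg,90\dg)$, the function $\Lambda$ increases up to $\arctan t=41.98\ldots\dg$ and decreases afterwards. Its maximum is $1.43744\ldots<\gamma$. We note that $c_3<0.462$, $c_4<0.663$ and $c_5\gamma<1.37$.

\begin{lemma}\label{lem:branch}
If the pole $p$ has at most $m\le5$ descendants, then for every unit vector $v$,
\[
\sum_{q\text{ in the branch of }p}(q\cdot v)^-\le c_m\,|p|\exp\bigl(t\angle(p,v)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that there are exactly $m$ descendants. We first replace the branch by a planar path. Let $u=-v$. For $q$ in the branch, let $\psi(q)$ be the least angle between $u$ and a vertex of the path from $p$ to $q$, endpoints included. List these $m+1$ numbers as $\angle(p,u)=\psi_0\ge\psi_1\ge\dots\ge\psi_m$.

If $q'$ is the parent of $q$, then $0\le\psi(q')-\psi(q)\le\angle(q,q')<90\dg$. Indeed, either $\psi(q)=\psi(q')$, or $\psi(q)=\angle(q,u)$ and the triangle inequality applies, since $\psi(q')\le\angle(q',u)$. Hence $|q|\le|q'|\cos(\psi(q')-\psi(q))$.

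Along the path from $p$ to $q$, the intervals between successive values of $\psi$ tile $[\psi(q),\psi_0]$, and their endpoints are among the $\psi_i$. So every gap $\psi_{i-1}-\psi_i$ is less than $90\dg$. Using $\cos(x+y)\le\cos x\cos y$ for $x,y\in[0,90\dg]$, we see that the pole $q$ corresponding to $\psi_i$ satisfies
\[
|q|\le r_i:=|p|\prod_{l=1}^i\cos(\psi_{l-1}-\psi_l),\qquad(q\cdot v)^-\le r_i(\cos\psi_i)^+ .
\]

If all $\psi_i$ exceed $90\dg$, we are done. Otherwise, let $j$ be the first index with $\psi_j\le90\dg$, and put $k=m+1-j$. The planar vectors $r_i(\cos\psi_i,\sin\psi_i)$, $j\le i\le m$, satisfy the hypothesis of Lemma \ref{lem:path} with equality. Therefore the sum in question is at most $r_j(A_k+C_k\cos\psi_j)$.

From $\cos\psi_j\le\pi/2-\psi_j$ and $x\le\exp(x-1)$ we obtain
\[
A_k+C_k\cos\psi_j\le\eta_k\exp\bigl(t(\pi/2-\psi_j)\bigr),\qquad\eta_k:=\frac{C_k}{t}\exp\Bigl(\frac{tA_k}{C_k}-1\Bigr).
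\]
By Table \ref{tbl:constants}, $\eta_k\le1.896\,\gamma^{k-4}$. Since $\Lambda\le\gamma$, we also have $r_j\le|p|\gamma^j\exp(-t(\psi_0-\psi_j))$. As $\psi_0=\pi-\angle(p,v)$, the sum is at most
\[
1.896\,\gamma^{m-3}\exp(-t\pi/2)\,|p|\exp\bigl(t\angle(p,v)\bigr).
\]
Finally, $1.896\,\gamma^2\exp(-t\pi/2)=0.95298\ldots<0.953$.
\end{proof}

\section{Reducing the number of cases}

Suppose that $P$ is monostable and $n\le8$. Let $e$ be the root of a shadowing tree, and scale $P$ so that $|e|=1$. Most trees are excluded by \eqref{eq:one} with $v$ in the direction of a pole.

\begin{lemma}\label{lem:types}
The root $e$ has a child $a$, which has a child $b$, such that one of the following holds.
\begin{enumerate}
\item[(I)] The pole $b$ has three descendants. Outside its branch there are only $e$, $a$, a second child $a'$ of $e$, and a second grandchild $b'$ of $e$.
\item[(II)] The pole $b$ has at most five descendants. Outside its branch there are only $e$ and $a$.
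\item[(III)] The pole $b$ has four descendants. Outside its branch there are only $e$, $a$, and a second child $a'$ of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a pole and $v=p/|p|$. The parent and the children of $p$ contribute nothing to $N(v)$. Let $b$ be a grandchild of $p$, and $\beta=\angle(p,b)$. The two angles along the path from $p$ to $b$ sum to at least $\beta$, so \eqref{eq:ball} and the log-concavity of the cosine give
\begin{equation}\label{eq:grandchild}
|b|\le|p|\cos^2(\beta/2),\qquad|b|\exp(t\beta)\le|p|\,\Lambda(\beta/2)^2\le\gamma^2|p| .
\end{equation}
We claim that if the branch of $b$ has $s\le4$ vertices, then it contributes at most $\sigma_s|p|$ to $N(v)$, where
\[
\sigma_1=\tfrac18,\qquad\sigma_2=\tfrac13,\qquad\sigma_3=0.663,\qquad\sigma_4=0.953 .
\]
Put $x=-\cos\beta$. For $s=1$, the claim is $\frac{1-x}2\,x^+\le\frac18$. For $s=2$, by \eqref{eq:ball}, it is $\frac{1-x}2\bigl(x^++\frac{1+x}2\bigr)\le\frac13$. For $s=3,4$ it follows from Lemma \ref{lem:branch} and \eqref{eq:grandchild}. Among the partitions of integers up to $5$, all except $(5)$ and $(4,1)$ have $\sum\sigma_s<1$; the largest such sum is $\sigma_3+\sigma_2<0.997$.

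If $e$ has at least two children, then the branches of its grandchildren have at most $5$ vertices in total. By \eqref{eq:one} with $p=e$, their sizes form the partition $(4,1)$ or $(5)$. These are types (I) and (III).

Otherwise $e$ has a single child $a$. Unless $a$ has exactly one child, the branches of the grandchildren of $a$ have at most $4$ vertices in total, and \eqref{eq:one} fails for $p=a$. This leaves type (II).
\end{proof}

\section{The remaining cases: eight facets are not enough}\label{sec:cases}

We use the same notation for all three types. Let $\beta=\angle(e,b)$. Distinct facets have distinct outer normals, so $\beta>0$, and $\beta<180\dg$ by \eqref{eq:grandchild}. Choose orthonormal coordinates in the plane spanned by $e$ and $b$ such that $e=(1,0)$ and $b=|b|v_\beta$, where
\[
v_\delta=(\cos\delta,\sin\delta).
\]
Write the orthogonal projection of $a$ onto this plane as $rv_\theta$. From $r^2\le|a|^2\le a\cdot e$ and $|b|^2\le a\cdot b$ we get
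\begin{equation}\label{eq:plane}
0<r\le\cos\theta,\qquad|b|\le r\cos(\beta-\theta),
\end{equation}
where both $\theta$ and $\beta-\theta$ lie in $(-90\dg,90\dg)$. Consequently,
\begin{equation}\label{eq:M}
M:=|b|\exp(t\beta)\le r\exp(t\theta)\,\Lambda(\beta-\theta)\le\gamma r\exp(t\theta)\le\gamma\Lambda(\theta)\le\gamma^2 .
\end{equation}

Suppose that $0\le\delta\le\min\{\beta,90\dg\}$. Then $v_\delta$ is a nonnegative combination of $e$ and $b$, so $a\cdot v_\delta>0$; also $e\cdot v_\delta\ge0$. Hence $e$ and $a$ contribute nothing to $N(v_\delta)$. If $b$ has at most $m$ descendants, then its branch contributes at most $c_mM\exp(-t\delta)$, by Lemma \ref{lem:branch}. If $a'$ is present, it contributes at most $\sin^2(\delta/2)$, by \eqref{eq:ball}.

\subsection{Type (I)}
Take $\delta=\min\{\beta,15\dg\}$. The pole $a'$ contributes less than $0.018$. If $b'\cdot v_\delta<0$, then $(b'\cdot v_\delta)^-$ is at most the product of the cosines of three acute angles: the two along the path from $e$ to $b'$, and $\angle(b',-v_\delta)$. These angles sum to at least $165\dg$, so $b'$ contributes at most $\cos^3 55\dg<0.189$.

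The branch of $b$ contributes at most $c_3|b|<0.462$ if $\delta=\beta$, and at most $c_3\gamma^2\exp(-t\pi/12)<0.753$ if $\delta=15\dg$. Thus
\[
N(v_\delta)<0.960<\cos15\dg\le e\cdot v_\delta ,
\]
contradicting \eqref{eq:one}.

\subsection{Type (II)}
If $\beta\le90\dg$, then $N(v_\beta)\le c_5|b|<b\cdot v_\beta$, contradicting \eqref{eq:one}. So $\beta>90\dg$, and hence $\theta>0$. Inequality \eqref{eq:one} for $a$ and $v_{90\dg}$ gives $r\sin\theta\le c_5M\exp(-t\pi/2)$, and by \eqref{eq:M},
\[
\Lambda(90\dg-\theta)\le c_5\,\Lambda(\beta-\theta).
\]
This is impossible for $\theta\le48\dg$, because then $42\dg\le90\dg-\theta<\beta-\theta$ and $\Lambda$ is decreasing in this range. It is also impossible for $48\dg\le\theta\le62\dg$, because then the left side is at least $\Lambda(28\dg)>1.3707>c_5\gamma$. Therefore $\theta>62\dg$.

For $0\le\delta\le90\dg$, \eqref{eq:M} gives
\begin{equation}\label{eq:NII}
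N(v_\delta)\le1.37\,r\exp\bigl(t(\theta-\delta)\bigr).
\end{equation}
Applying \eqref{eq:one} to $e$ and $v_{50\dg}$, we find $\Lambda(\theta)\ge\Lambda(50\dg)/1.37>1$. As $\Lambda(75\dg)<0.85$, it follows that $\theta<75\dg$.

Now use \eqref{eq:two} with $v=v_{50\dg}$ and $w=v_{90\dg}$. Bound its left side from below by \eqref{eq:NII}, and its right side from above by $r\le\cos\theta$. The result is $G(\theta)\le0$, where
\[
G(\theta)=\frac{3\Lambda(50\dg-\theta)+\frac23\Lambda(90\dg-\theta)}{1.37}-2-\frac{\cos(2\theta-50\dg)}{\cos50\dg}.
\]
However, $G(62\dg)>2.440-2.429>0$. The maximum of $\Lambda'$ on $(-90\dg,90\dg)$ is attained where $\tan x=(t^2-1)/(2t)$, and it is less than $1$. So on $[62\dg,75\dg]$,
\[
G'(\theta)\ge-\frac{11}{3\cdot1.37}+\frac{2\sin74\dg}{\cos50\dg}>-2.68+2.99>0 .
\]
Hence $G(\theta)>0$, a contradiction.

\subsection{Type (III)}
If $\beta\le30\dg$, then $N(v_\beta)\le c_4+\sin^2 15\dg<\cos30\dg\le e\cdot v_\beta$, contradicting \eqref{eq:one}. So $\beta>30\dg$. Put $v=v_{30\dg}$ and $w=v_{90\dg}$. Since $c_4\exp(-t\pi/6)<0.414$,
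\begin{equation}\label{eq:NIII}
\cos30\dg\le N(v)\le0.414\,M+(a'\cdot v)^- .
\end{equation}
The last term is at most $\sin^2 15\dg$, so $M>1.93$. As $\Lambda(30\dg)^2<1.925$, \eqref{eq:grandchild} gives $\beta>60\dg$. By \eqref{eq:M}, we have $\Lambda(\theta)\ge r\exp(t\theta)>1.3426$, whereas $\Lambda(25\dg)<1.3423$ and $\Lambda(57\dg)<1.334$. Thus
\[
\beta>60\dg,\qquad25\dg<\theta<57\dg,\qquad r>0.54 .
\]
We shall derive incompatible bounds on $S=N(v)+\frac14N(w)$.

\smallskip
\noindent\textit{The upper bound.}
The quantity $(a'\cdot v)^-+\frac14(a'\cdot w)^-$ is the largest of the numbers $(a'\cdot u)^-$ with $u\in\{v,\frac14w,v+\frac14w\}$. By \eqref{eq:ball}, it is less than $0.14$. The poles $e$ and $a$ contribute nothing to $N(w)$. Hence \eqref{eq:NIII} and Lemma \ref{lem:branch} give
\[
S\le0.14+|b|\,h(\beta),\qquad h(\beta)=0.414\exp(t\beta)+0.166\exp\bigl(t|\beta-\pi/2|\bigr).
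\]
If $\beta\ge90\dg$, then $|b|h(\beta)\le0.4544\,M\le0.654\,r\exp(t\theta)$.

On $[60\dg,90\dg]$, the function $h(\beta)\exp(-2\beta/3)$ is convex, and it is less than $0.661$ at both endpoints. Also, $\exp(2x/3)\cos x<1.2314$ for $|x|<90\dg$. By \eqref{eq:plane}, in this range $|b|h(\beta)\le0.814\,r\exp(2\theta/3)$. In both cases,
\begin{equation}\label{eq:upper}
S\le0.14+rK(\theta),\qquad K(\theta)=\max\{0.814\exp(2\theta/3),\ 0.654\exp(t\theta)\}.
\end{equation}

\smallskip
\noindent\textit{The lower bound.}
Let $y=a\cdot v=r\cos(\theta-30\dg)$ and $z=a\cdot w=r\sin\theta$. Multiplying \eqref{eq:two} by $S$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:lower}
S\ge\Psi(y,z):=\frac{\bigl(\sqrt{3y}+\sqrt{z/6}\,\bigr)^2}{1+2y/\cos30\dg}.
\end{equation}

\smallskip
\noindent\textit{Comparison.}
By \eqref{eq:upper} and \eqref{eq:lower}, $(\Psi-0.14)/r\le K(\theta)$. For fixed $\theta$, the derivative of the left side with respect to $r$ is
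\[
\frac1{r^2}\Bigl(0.14-\frac{\kappa}{1+\kappa}\,\Psi\Bigr),\qquad\kappa=\frac{2y}{\cos30\dg}.
\]
For $r>0.54$ we have $\kappa>1$ and $\Psi\ge3y/(1+\kappa)>0.64$, so this derivative is negative. The inequality therefore persists when $r$ is increased to $\cos\theta$. That is,
\begin{equation}\label{eq:final}
\Psi(y,z)\le R(\theta):=0.14+K(\theta)\cos\theta
\end{equation}
holds with $y=\frac12\bigl(\cos30\dg+\cos(2\theta-30\dg)\bigr)$ and $z=\frac12\sin2\theta$.

For $0<y\le1$ and $0<z\le\frac12$, the function $\Psi$ increases in both variables: the sign of $\partial\Psi/\partial y$ is that of $\sqrt3-2\sqrt{yz/6}/\cos30\dg$, which is positive. On $[25\dg,57\dg]$, the quantity $y$ decreases with $\theta$ and $z$ is concave. We have $R(\theta)\le0.14+0.814\cdot1.2314<1.143$ throughout, and $R$ decreases for $\theta\ge42\dg$. Evaluation at the endpoints of six intervals now gives Table \ref{tbl:final}. Every row contradicts \eqref{eq:final}.

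\begin{table}[ht]
\caption{The two sides of \eqref{eq:final}.}
\label{tbl:final}
\centering
\begin{tabular}{ccccc}
\toprule
$\theta$ & $y\ge$ & $z\ge$ & $\Psi(y,z)\ge$ & $R(\theta)\le$\\
\midrule
$[25\dg,35\dg]$ & 0.816 & 0.383 & 1.144 & 1.143\\
$[35\dg,43\dg]$ & 0.712 & 0.469 & 1.146 & 1.143\\
$[43\dg,48\dg]$ & 0.636 & 0.497 & 1.128 & 1.122\\
$[48\dg,52\dg]$ & 0.570 & 0.485 & 1.094 & 1.093\\
$[52\dg,55\dg]$ & 0.519 & 0.469 & 1.061 & 1.058\\
$[55\dg,57\dg]$ & 0.485 & 0.456 & 1.035 & 1.030\\
\bottomrule
\end{tabular}
\end{table}

All three types in Lemma \ref{lem:types} are impossible. This proves the lower bound in Theorem \ref{thm:main}.

\section{Constructions: nine facets are enough}

Dawson \cite{Dawson} obtained his simplex by perturbing a planar configuration modeled on Conway's double spiral; see also \cite{DK}. We use the same device for polytopes other than simplices.

\begin{definition}
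Let a $d$-polytope $Q$ be given by affine inequalities $\ell_i\ge0$ in a $d$-dimensional affine space, where one of the indices is $0$. Let $\mu_i>0$ be the mean of $\ell_i$ over $Q$. A \emph{planar witness} for $Q$ is a family of vectors $z_i\in\R^2$ such that
\begin{enumerate}
\item[(a)] $\sum_ik_i\mu_iz_i=0$ whenever $\sum_ik_i\ell_i$ is constant, and
\item[(b)] for every $i\ne0$ there is a $j$ with $(z_j-z_i)\cdot z_i>0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:witness}
If $Q$ has a planar witness, then some affine image of $Q$ is monostable, and the pyramid over $Q$ also has a planar witness.
\end{lemma}

\begin{proof}
Place the centroid of $Q$ at the origin of $\R^d$, and write $\ell_i=\mu_i(1-p_i\cdot x)$. By (a), there is a linear map $L$ with $Lp_i=z_i$. Let $B=(L^{\mathrm T}L+\varepsilon I)^{1/2}$. The polytope $B^{-1}Q$ has centroid $0$ and is given by the inequalities $Bp_i\cdot x\le1$. As $\varepsilon\to0^+$, we have $Bp_i\cdot Bp_j\to z_i\cdot z_j$. By (b), for small $\varepsilon$ and every $i\ne0$, the projection of the origin onto the $i$th hyperplane lies outside $B^{-1}Q$. So $B^{-1}Q$ is monostable.

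The pyramid $\{(x,s) : p_i\cdot x\le s\le1\text{ for all }i\}$ has centroid $(0,\bar s)$, where $\bar s=(d+1)/(d+2)$. Relative to this point, its poles are $(p_i,-1)/\bar s$ and $(0,1)/(1-\bar s)$. The linear map $(p,s)\mapsto\bar s(Lp+\varepsilon sz_0)$ sends them to $z_i-\varepsilon z_0$ and $(d+1)\varepsilon z_0$, so these vectors satisfy (a). By (b), $z_0$ is longer than all the other $z_i$, and in particular it is nonzero. Hence the new vectors satisfy (b) for small $\varepsilon>0$, with $j=0$ for the added index.
\end{proof}

In the examples below, $\ell_i=x_i$ unless stated otherwise. Each polytope is symmetric under the exchange $i\leftrightarrow-i$ of its paired indices. Thus $\mu_{-i}=\mu_i$, and we take $z_{-i}$ to be the mirror image of $z_i$ in the first coordinate axis. With $n$ inequalities, condition (a) amounts to $n-d$ independent relations, which we list. Condition (b) is verified by checking that the numbers $s_i=(z_{i-1}-z_i)\cdot z_i$, $i\ge1$, are positive.

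\medskip
\noindent\textit{$d=5$, nine facets.}
Start from the prism given by $x_i\ge0$ and
\[
x_0+x_3+x_{-3}+x_4+x_{-4}=1,\qquad x_2+x_{-2}=1,
\]
and impose
\[
\ell_{\pm1}=x_{\pm2}+\tfrac54x_0+\tfrac12x_{\pm3}-x_{\mp3}\ge0 .
\]
The two removed pieces are disjoint, since $\ell_1+\ell_{-1}>0$ on the prism. The piece $\ell_1\le0$ is a simplex of relative volume $\frac15\cdot\frac49\cdot\frac23=\frac8{135}$. The sum of its six vertices has $(x_0,x_3,x_{-3},x_4,x_{-4})=(\frac49,\frac23,\frac{26}9,1,1)$. Subtracting the moments of the two pieces gives
\[
(\mu_0,\mu_3,\mu_4)=\tfrac1{3213}(697,601,657),\qquad\mu_2=\tfrac12 .
\]
The four relations in (a) are
\begin{gather*}
697z_0+601(z_3+z_{-3})+657(z_4+z_{-4})=0,\qquad z_2+z_{-2}=0,\\
8709z_{\pm1}=6426z_{\pm2}+3485z_0+1202z_{\pm3}-2404z_{\mp3}.
\end{gather*}
They hold for
\begin{gather*}
z_0=(1106,0),\qquad z_1=\tfrac1{8709}(4169334,\,4763484),\\
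z_2=(0,546),\qquad z_3=(-262,348),\qquad z_4=(-347,174).
\end{gather*}
Here $s_1>1100$, $s_2>500$, $s_3=260$ and $s_4=781$.

\medskip
\noindent\textit{$d=6$, nine facets.}
Start from the simplex with barycentric coordinates $x_0,x_{\pm2},x_{\pm3},x_{\pm4}$, and impose
\[
\ell_{\pm1}=x_0+2x_{\pm2}+\tfrac13x_{\pm3}-x_{\mp2}\ge0 .
\]
The removed pieces are disjoint, since $\ell_1+\ell_{-1}\ge0$ on the simplex. The piece $\ell_1\le0$ is a simplex of relative volume $\frac12\cdot\frac13\cdot\frac34=\frac18$. The sum of its seven vertices has $(x_0,x_2,x_{-2},x_3)=(\frac12,\frac13,\frac{29}{12},\frac34)$, and its other coordinates equal $1$. Hence $(\mu_0,\mu_2,\mu_3,\mu_4)=\frac1{168}(28,21,25,24)$. The three relations are
\begin{gather*}
28z_0+21(z_2+z_{-2})+25(z_3+z_{-3})+24(z_4+z_{-4})=0,\\
172z_{\pm1}=84z_0+126z_{\pm2}+25z_{\pm3}-63z_{\mp2}.
\end{gather*}
They hold for
\begin{gather*}
z_0=(1001,0),\qquad z_1=\tfrac1{172}(74102,\,84749),\\
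z_2=(-64,416),\qquad z_3=(-238,245),\qquad z_4=(-280,120).
\end{gather*}
Here $s_1>2800$, $s_2>240$, $s_3=483$ and $s_4=3240$.

\medskip
\noindent\textit{$d=8$, ten facets.}
Let $x_0,x_{\pm2},x_{\pm3},x_{\pm4},x_5$ be barycentric coordinates on a $7$-simplex, and let $x_{\pm1}\ge0$ satisfy $x_1+x_{-1}=1+3x_0$. The uniform measure on this polytope projects to a density proportional to $1+3x_0$ on the simplex. This gives $\mu_0=\frac{15}{99}$, $\mu_{\pm1}=\frac{72}{99}$, and $\mu_i=\frac{12}{99}$ for the other indices. The two relations are
\[
5z_0+4z_5+4\sum_{i=2}^4(z_i+z_{-i})=0,\qquad8(z_1+z_{-1})=5z_0 .
\]
They hold for
\[
z_0,\dots,z_5=(160,0),\ (50,74),\ (-15,55),\ (-33,33),\ (-36,15),\ (-32,0),
\]
and $(s_1,\dots,s_5)=(24,70,132,162,128)$.

\medskip
\noindent\textit{$d=10$, eleven facets.}
For completeness, we give an integer version of Dawson's example. For a simplex, the only relation is $\sum z_i=0$. With indices $0,\pm1,\dots,\pm5$, it holds for
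\[
z_0,\dots,z_5=(100,0),\ (25,43),\ (-8,35),\ (-19,23),\ (-24,13),\ (-24,6),
\]
and $(s_1,\dots,s_5)=(26,16,67,10,42)$. Taking pyramids recovers $F(d)=d+1$ for all $d\ge10$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dim}]
By Section \ref{sec:cases}, every monostable polytope has at least $9$ facets. The examples and Lemma \ref{lem:witness} give $F(5)\le9$, $F(6)\le9$ and $F(8)\le10$. Taking pyramids gives $F(7)\le10$ and $F(9)\le11$.

It remains to exclude simplices in dimensions $8$ and $9$. The poles of a simplex with centroid $0$ sum to zero, so $0$ is the center of equal point masses placed at the vertices of the polar simplex. Such a vertex is an unstable equilibrium exactly when no other vertex shadows it. A monostable $d$-simplex therefore yields a polytope with equal masses at its $d+1$ vertices and a single unstable vertex. By the computer-assisted result \cite[Corollary 6]{PRDB}, every such polytope, in any dimension, has at least $11$ vertices. Hence $d\ge10$.
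\end{proof}

\section{Discussion}

The proof of the lower bound never uses the dimension. Since the bound is attained for $d=5$ and $d=6$, no argument of this kind can give more than $9$. Three values of $F(d)$ remain unknown:
\begin{enumerate}
\item For $d=3$, we have $9\le F(3)\le14$. Reshetov \cite{Reshetov} expects $14$ to be the truth.
\item For $d=4$, we prove only the general bound $F(4)\ge9$.
\item For $d=7$, the value is $9$ or $10$. We have neither found an example with $9$ facets nor excluded one.
\end{enumerate}

Better lower bounds in these cases will require a version of Theorem \ref{thm:chord} that depends on $d$. One source of such information is that the function $\Phi$ in Lemma \ref{lem:harmonic} is more than log-concave: its $d$th root is concave on its support. The bounds for the branches of the shadowing tree do not involve the centroid, so they would remain available in any such refinement.

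\begin{thebibliography}{99}

\bibitem{AD} G. Alm\'adi and G. Domokos, \emph{Building monostable Platonic solids}, arXiv:2612.06550.

\bibitem{Ball} K. Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. \textbf{88} (1988), 69--84.

\bibitem{Bezdek} A. Bezdek, \emph{On stability of polyhedra}, Workshop on Discrete Geometry, Fields Institute, Toronto, 2011.

\bibitem{BDKR} S. Boz\'oki, G. Domokos, F. Kov\'acs and K. Reg\H{o}s, \emph{Mono-monostatic polyhedra with uniform point masses have at least 8 vertices}, arXiv:2103.12769.

\bibitem{BDPR} S. Boz\'oki, G. Domokos, D. Papp and K. Reg\H{o}s, \emph{The smallest mono-unstable, homogeneous convex polyhedron has at least 7 vertices}, arXiv:2401.17906.

\bibitem{CG} J. H. Conway and R. K. Guy, \emph{Stability of polyhedra}, SIAM Rev. \textbf{11} (1969), 78--82.

\bibitem{Dawson} R. J. MacG. Dawson, \emph{Monostatic simplexes}, Amer. Math. Monthly \textbf{92} (1985), 541--546.

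\bibitem{DF} R. J. MacG. Dawson and W. Finbow, \emph{Monostatic simplexes III}, Geom. Dedicata \textbf{84} (2001), 101--113.

\bibitem{DK} G. Domokos and F. Kov\'acs, \emph{Conway's spiral and a discrete G\"omb\"oc with 21 point masses}, arXiv:2103.13727.

\bibitem{DKLRV} G. Domokos, F. Kov\'acs, Z. L\'angi, K. Reg\H{o}s and P. T. Varga, \emph{Balancing polyhedra}, Ars Math. Contemp. \textbf{19} (2020), 95--124.

\bibitem{GZ} R. J. Gardner and G. Zhang, \emph{Affine inequalities and radial mean bodies}, Amer. J. Math. \textbf{120} (1998), 505--528.

\bibitem{Langi} Z. L\'angi, \emph{A solution to some problems of Conway and Guy on monostable polyhedra}, arXiv:2008.02090.

\bibitem{PRDB} D. Papp, K. Reg\H{o}s, G. Domokos and S. Boz\'oki, \emph{The smallest mono-unstable convex polyhedron with point masses has 8 faces and 11 vertices}, arXiv:2302.04252.

\bibitem{Reshetov} A. Reshetov, \emph{A unistable polyhedron with 14 faces}, Internat. J. Comput. Geom. Appl. \textbf{24} (2014), 39--59.

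\bibitem{Shephard} G. C. Shephard, \emph{Twenty problems on convex polyhedra}, Parts I and II, Math. Gaz. \textbf{52} (1968).

\end{thebibliography}

\end{document}
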